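# Lefschetz pencils with prescribed fibre, and Stein fillings of circle bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a Fano or Calabi–Yau complete intersection of multidegree $(d_1,\dots,d_c)$ and dimension at least three. We show that the Boothby–Wang bundle of degree $a$ over $D$ is Stein fillable exactly when $a$ divides one of the $d_i$, or equivalently, when the associated cone singularity is smoothable. Algebraic topology only sees the weaker condition that $a$ divide the least common multiple of the $d_i$. One case ($a=6$, with $D$ Calabi–Yau of even dimension) is settled only under an assumption on a Betti number of the filling. For even-dimensional Calabi–Yau $D$ which are not intersections of quadrics, the same assumption implies that Seidel's Schwarzian equation is solved by a root of the hypergeometric mirror map.

## 1. Introduction

Take a symplectic Lefschetz fibration $F\to\mathbb{C}P^1$ whose fibre represents $c_1(F)$. Seidel [18] studies two differential equations associated to it:

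$$\partial_q\lambda-\psi\lambda^2+\eta\lambda+4z^{(2)}\psi=0,\tag{1.1}$$

$$S_q\theta+\partial_q\Big(\eta-\frac{\partial_q\psi}{\psi}\Big)+\frac12\Big(\eta-\frac{\partial_q\psi}{\psi}\Big)^2+8z^{(2)}\psi^2=0.\tag{1.2}$$

Here $S_q$ is the Schwarzian derivative, and the coefficients count rational curves in the total space. Yet the solution of (1.2) is meant to be a mirror map for the fibre. This suggests that the fibre should control the total space, even when the latter is not algebraic. Two questions result. Given a symplectic manifold $D$, with which normal bundles can it occur as the fibre of a Lefschetz pencil? When $D$ is Calabi–Yau, is (1.2) determined by $D$ and that normal bundle?

Removing a neighbourhood of $D$ turns the first question into one about Stein fillings of circle bundles over $D$. That problem was raised by Biran [4], and is Problem 6.6 in [5]. Topological obstructions appear in [9, 17, 15], and Bowden–Crowley–Stipsicz [5] solved the homotopy-theoretic version in terms of bordism. Finer results are known in low dimensions: Ohta–Ono [16] treated circle bundles over an elliptic curve, and Kwon–Oba [13] those over rational ruled surfaces. Zhou [20] has proved rigidity theorems for fillings of the boundary of a hypersurface complement in $\mathbb{C}P^n$.

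We address both questions for complete intersections in higher dimensions. There are three ingredients:

- the integrality of Todd genera (Section 3);
- a divisibility property of the count of lines in $D$ (Section 4);
- a count of the singular points of a differential equation (Section 5).

The second is a symplectic version of the degree one case of the quantum Lefschetz principle [10]. The polynomials that occur there go back to Beauville [2], and a different comparison of Gromov–Witten invariants for symplectic divisors is in [12]. The third uses Dubrovin's second structure connection [8], in the spirit of Golyshev's approach to Fano threefolds [11].

The limits of the results should be stated at the outset. One case of the classification remains conditional (Remark 2.8). We do not treat general Liouville fillings or K3 surfaces, and we do not prove the categorical conjectures in [18].

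## 2. The results

**(2a) Circle bundles.**

**Setup 2.1.** Let $(D,\omega_D)$ be a closed connected symplectic manifold of real dimension $2n-2$, where $n\ge4$. Fix $H\in H^2(D;\mathbb Z)$ lifting $[\omega_D]$. For an integer $a\ge1$, let $Y_a$ be the circle bundle with Euler class $-aH$, carrying its Boothby–Wang contact structure.

An *extension of degree $a$* is a closed symplectic $2n$-manifold $X$ containing $D$, such that:

- $\omega_X|D$ is a positive multiple of $\omega_D$;
- the normal bundle of $D$ has first Chern class $aH$;
- the pair $(X,D)$ is $(n-1)$-connected.

For an extension, $D\to X$ induces isomorphisms on homology and cohomology in degrees $\le2$. Hence $H$ extends uniquely to $X$, the class $[\omega_X]$ is a positive multiple of $H$, and $D$ is Poincaré dual to $aH$.

A Lefschetz pencil with fibre $D$ and normal class $aH$ is an extension. A Stein filling $W$ of $Y_a$ also gives one. Namely, enlarge $W$ in its completion until the boundary carries a constant multiple of the connection form, and collapse the circle fibres by a symplectic cut. Since $W$ has handles of index $\le n$, the resulting $X$ is obtained from a neighbourhood of $D$ by attaching handles of index $\ge n$.

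Our main example is a smooth complete intersection $D\subset\mathbb{C}P^{n+c-1}$ of multidegree $(d_1,\dots,d_c)$, with $c\ge1$ and all $d_i\ge2$. We take $H$ to be the hyperplane class, so that

$$c_1(D)=rH,\qquad r=n-\sum_i(d_i-1).\tag{2.1}$$

Then $Y_a$ is the link of the singularity $C_a=\operatorname{Spec}\bigoplus_kH^0(D,\mathcal O(ka))$.

**Theorem 2.2.** *Let $D$ be a complete intersection with $n\ge4$ and $r\ge0$. Exclude the case where simultaneously $r=0$, $n$ is odd, and $a=6$. Then the following are equivalent:*

*(i) $a$ divides one of the $d_i$;*

*(ii) $C_a$ is smoothable;*

*(iii) $Y_a$ is Stein fillable;*

*(iv) $D$ has an extension of degree $a$.*

The corresponding topological problem has a different answer.

**Theorem 2.3.** *Let $D$ be a complete intersection with $n\ge4$ and $r\ge0$. The contact structure of $Y_a$ is homotopic, through almost contact structures, to a Stein fillable one if and only if $a$ divides $\operatorname{lcm}(d_1,\dots,d_c)$.*

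**Example 2.4.** For Calabi–Yau threefolds, the Stein fillable degrees are as follows.

| multidegree | $(5)$ | $(2,4)$ | $(3,3)$ | $(2,2,3)$ | $(2,2,2,2)$ |
|---|---|---|---|---|---|
| $a$ | $1,5$ | $1,2,4$ | $1,3$ | $1,2,3$ | $1,2$ |

Now take the threefold of multidegree $(2,2,3)$, or the intersection of a quadric and a cubic in any dimension $\ge3$. Then $Y_6$ has Stein fillable double and triple covers, and its contact structure is homotopic to a Stein fillable one. Nevertheless, $Y_6$ is not Stein fillable.

**(2b) The general obstruction.** Return to Setup 2.1. Take $A\in H_2(D;\mathbb Z)$ with $H\cdot A=1$, and write $r=c_1(D)\cdot A$. Let $\Lambda$ be the ring of symmetric polynomials in $x,y$ over $\mathbb Q$, and set

$$h_k=\frac{x^{k+1}-y^{k+1}}{x-y},\qquad g_d=\prod_{k=1}^{d-1}\big(kx+(d-k)y\big).$$

Recall that $H^*(Gr(2,m);\mathbb Q)=\Lambda/(h_{m-1},h_m)$, where $x,y$ are the Chern roots of the dual tautological bundle. In Section 4a we define the *line polynomial* $P_D\in H^*(Gr(2,n);\mathbb Q)$. It has degree $n-r$, and is characterized in terms of two-point genus zero Gromov–Witten invariants by

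$$\int_{Gr(2,n)}P_D\,h_ih_j=\langle H^{i+1},H^{j+1}\rangle^D_A.$$

**Theorem 2.5.** *If $D$ has an extension of degree $a$, then $g_a$ divides $P_D$ in $H^*(Gr(2,n);\mathbb Q)$.*

**Corollary 2.6.** *Suppose that $r\ge2$ and $P_D\ne0$. If $Y_a$ is Stein fillable, then $a\le n-r+1$. Moreover, the sum of Euler's function $\varphi(a)$ over all Stein fillable degrees $a\ge2$ is at most $n-r$.*

Indeed, the relations in $H^*(Gr(2,n))$ begin in degree $n-1$, so the divisibility holds in $\Lambda$ itself. The linear forms $kx+(a-k)y$ with $0<k<a$ and $\gcd(k,a)=1$ are pairwise non-proportional, even as $a$ varies.

**(2c) The Schwarzian equation.** Let $D$ be a complete intersection with $r=0$, and $X$ an extension of degree $a$. Blow up a smooth divisor $B\in|\mathcal O_D(a)|$, considered as a submanifold of $X$. The outcome $F$ contains a copy $M$ of $D$, which has trivial normal bundle and represents $c_1(F)$. For a pencil with base locus $B$, this is the associated Lefschetz fibration.

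Let $z^{(k)}\in H^{4-2k}(F;\mathbb Q[[q]])$ be the class swept out by rational curves with $M\cdot\beta=k$, counted with weights $q^{H\cdot\beta}$. Define $\psi$ and $\eta$ by $q^{-1}H=\psi z^{(1)}-\eta M$. These are the coefficients in (1.1) and (1.2), with $H$ playing the role of the symplectic class in [18].

On the other side, consider the hypergeometric operator

$$(w\partial_w)^n-Cw\prod_i\prod_{k=1}^{d_i-1}\Big(w\partial_w+\frac{k}{d_i}\Big),\qquad C=\prod_id_i^{d_i},\tag{2.2}$$

and its mirror map $w(q)=q+O(q^2)$.

**Theorem 2.7.** *In this situation, suppose that $n$ is odd, that some $d_i$ exceeds $2$, and that $b_{n-1}(X)=1$. Then $a$ divides one of the $d_i$, and $\theta=w(q)^{1/a}$ solves (1.2).*

**Remark 2.8.** The condition $b_{n-1}(X)=1$ holds if $X$ comes from a Stein filling $W$ with $H^{n-1}(W;\mathbb Q)=0$. Intersections of quadrics have no extension of degree $6$, by Lemma 3.1. So, in the case excluded from Theorem 2.2, the only Stein fillings violating (i) that we fail to rule out have $b_{n-1}(W)>0$.

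## 3. Topological considerations

**(3a) Constructing fillings.** Suppose that $a$ divides $d_1$, and let $f_1,\dots,f_c$ be equations for $D$. Choose general forms $f_i'$ of degree $d_i$. For small $\tau\in\mathbb C$, consider the flat family

$$\{f_1=\tau,\ \ f_2+\tau f_2'=\dots=f_c+\tau f_c'=0\}/\mu_a,$$

where the roots of unity $\mu_a$ act on $\mathbb C^{n+c}$ by scaling. The fibre at $\tau=0$ is $C_a$.

For $\tau\ne0$, the last $c-1$ equations define a cone which is smooth away from the origin. By Euler's identity, the level set $f_1=\tau$ in that cone is smooth. The group acts freely on it, so we have a smoothing of $C_a$. The Milnor fibre of any smoothing is a Stein filling of the link. Together with Section 2a, this proves (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) in Theorem 2.2, with no case excluded.

**(3b) Integrality.**

**Lemma 3.1.** *Let $D$ be a complete intersection with $r\ge0$. Suppose that it is an almost complex submanifold of a closed almost complex $2n$-manifold $X$, with normal bundle $\mathcal O(a)$, and that $H^2(X;\mathbb Z)\to H^2(D;\mathbb Z)$ is an isomorphism. Then $a$ divides $\operatorname{lcm}(d_1,\dots,d_c)$.*

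*Proof.* Otherwise there is a prime power $b=p^j$ which divides $a$ but none of the $d_i$. Take $j$ minimal, so that $b'=b/p$ divides some $d_i$.

The polynomial $\chi_X(k)=\int_X\mathrm{Td}(X)e^{kH}$ takes integer values on $\mathbb Z$ [1]. Since $D$ is dual to $aH$, it satisfies $\chi_X(k)-\chi_X(k-a)=\chi(D,\mathcal O(k))$. Therefore $\chi(k)=\sum_{i=0}^{a/b-1}\chi_X(k-ib)$ is an integer-valued polynomial of degree $\le n$, with

$$\chi(k)-\chi(k-b)=\chi(D,\mathcal O(k)).\tag{3.1}$$

Write $[d]=1+T+\dots+T^{d-1}$. The Hilbert series of $D$ is $(1-T)^{-n}\prod_i[d_i]$, and $\sum_{k\ge0}\chi(k)T^k=(1-T)^{-n-1}G$ for some $G\in\mathbb Z[T]$. Hence (3.1) gives

$$\prod_i[d_i]=[b]\,G+(1-T)^nR,\qquad R\in\mathbb Z[T].\tag{3.2}$$

The monic polynomial $[b']$ divides both $[b]$ and the left hand side, and is prime to $1-T$. So it divides $R$ in $\mathbb Z[T]$.

Evaluate (3.2) at a primitive $b$-th root of unity $\zeta$, and take the $(1-\zeta)$-adic valuation on $\mathbb Z[\zeta]$. If $b\nmid d$, the valuation of $[d](\zeta)$ is $\gcd(b,d)-1$. We get

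$$\sum_i\big(\gcd(b,d_i)-1\big)\ \ge\ n+b'-1.$$

If $b'=1$, the left hand side is zero. If $b'>1$, it is at most $n$, by (2.1). Both cases are impossible. ∎

*Proof of Theorem 2.3.* Suppose that a homotopic contact structure has a Stein filling. Gluing that filling to the disc bundle of $\mathcal O_D(a)$ yields an almost complex manifold to which Lemma 3.1 applies.

For the converse we use [5, Theorem 1.2], which says the following. Let $Y$ be a closed almost contact manifold of dimension $2m+1\ge5$. Factor the classifying map of its stable normal bundle as $Y\to\mathcal B\to BU$. Here, the first map is $m$-connected, while the second is injective on $\pi_m$ and bijective on higher homotopy groups. Then the almost contact structure comes from a Stein fillable one if and only if $Y$ is nullbordant over $\mathcal B$.

Suppose that $a$ divides $\operatorname{lcm}(d_i)$, and take such a factorization for $Y_a$. Fix any prime $p$, and let $b$ be the $p$-primary part of $a$. The covering $Y_b\to Y_a$ is pulled back from a covering $\tilde{\mathcal B}\to\mathcal B$, which gives a factorization of the same kind for $Y_b$. Since $b$ divides some $d_i$, Section 3a shows that $Y_b$ is Stein fillable. Hence the transfer to $\tilde{\mathcal B}$ kills the bordism class of $Y_a$.

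The transfer followed by the projection is a self-map of the Thom spectrum of $\mathcal B$. It acts on homology as multiplication by $a/b$, so it is a $p$-local equivalence. Therefore the class of $Y_a$ vanishes after localization at each prime, and must be zero. ∎

## 4. Counting lines

**(4a) The line polynomial.** Let $N$ be a closed symplectic manifold of dimension $2m-2$, whose symplectic class is a positive multiple of an integral class $H$. Take $A$ with $H\cdot A=1$. Pseudo-holomorphic spheres in class $A$, which we call *lines*, are simple and cannot break. For a regular tame almost complex structure, the space $\mathcal M_N$ of unparametrized lines is therefore a closed oriented manifold, of real dimension $2(m-4+c_1(N)\cdot A)$ [14].

Choose a line bundle $L\to N$ with $c_1(L)=H$, and a connection on it. For each line $f$, the pullback $f^*L$ is then a holomorphic line bundle of degree one. The spaces $H^0(f^*L)$ form a rank two bundle $V\to\mathcal M_N$, and the spaces $H^0(f^*L^a)$ form $\operatorname{Sym}^aV$. The universal curve is $\pi:\mathbb P(V^\vee)\to\mathcal M_N$, and the evaluation map pulls back $L$ to $\mathcal O(1)$.

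Let $x,y$ be the Chern roots of $V$. Then $\pi_*\mathrm{ev}^*H^{k+1}=h_k(x,y)$. Since $H^m=0$, both $h_{m-1}$ and $h_m$ vanish on $\mathcal M_N$. By Poincaré duality, there is a unique $P_N\in H^*(Gr(2,m);\mathbb Q)$ such that

$$\int_{\mathcal M_N}\phi(x,y)=\int_{Gr(2,m)}P_N\,\phi\qquad\text{for all }\phi\in\Lambda.\tag{4.1}$$

The products $h_ih_j$ span $\Lambda$, so this agrees with the description in Section 2b.

**(4b) Lines in the divisor.** Let $X$ be an extension of degree $a$. Identify a closed tubular neighbourhood $\mathcal U$ of $D$ with a disc bundle in $L^a|D$. Choose the connection on $L$ so that over $\mathcal U$, it is pulled back from $D$.

The line bundle associated to the divisor $D$ is isomorphic to $L^a$. Since $H^1(X;\mathbb Z)\cong H^1(D;\mathbb Z)$, we can choose the isomorphism to be the obvious one over $\mathcal U$. This gives a section $v$ of $L^a$ which vanishes exactly along $D$, and equals the tautological section on $\mathcal U$.

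Fix a regular $J_D$. Use the connection to extend it to an almost complex structure on $\mathcal U$, which is tame if $\mathcal U$ is small. A pseudo-holomorphic map $f$ to $\mathcal U$ is the same as a $J_D$-holomorphic map $\bar f$ together with a holomorphic section of $\bar f^*L^a$. That section is $v\circ f$.

For a line contained in $\mathcal U$, the linearized operator is triangular. Its diagonal entries are the operator for $\bar f$ and the $\bar\partial$-operator on a bundle of degree $a$. Both are onto, so such lines are regular. A generic tame extension of the almost complex structure to $X$ makes the other lines regular too, since each has an injective point outside $\mathcal U$.

The lines in the interior of $\mathcal U$ form an open neighbourhood of $\mathcal M_D$ in $\mathcal M_X$. We have just identified it with a neighbourhood of the zero-section in $\operatorname{Sym}^aV|\mathcal M_D$. The triangular form shows that this respects orientations.

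**Lemma 4.1.** *The bundle $\operatorname{Sym}^aV\to\mathcal M_X$ has a continuous section whose zero set is $\mathcal M_D$, and which equals $f\mapsto v\circ f$ near $\mathcal M_D$.*

*Proof.* Choose a continuous family of probability measures on the fibres of the universal curve. Let $f$ be a line which is not contained in $D$. The section $v\circ f$ is holomorphic near its zero set. By unique continuation, its zeros are isolated, so they form an effective divisor of degree $a$. By the argument principle, that divisor depends continuously on $f$.

Let $\sigma\in H^0(f^*L^a)$ be a holomorphic section with the same divisor. It is unique up to a nonzero scalar. The quotient $u=\sigma/(v\circ f)$ is a nowhere vanishing function on the sphere, so it has a logarithm. Fix the scalar by requiring that the average of $\log u$ lie in $2\pi i\mathbb Z$. This singles out a nonzero $\sigma(f)$.

The function $u$ depends continuously on $(f,\sigma)$ in the uniform topology. This is clear away from the zeros of $v\circ f$. On small discs around those zeros, $u$ is holomorphic for all nearby $f$, and continuity follows from the maximum principle. Hence $\sigma(f)$ is continuous on $\mathcal M_X\setminus\mathcal M_D$.

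If $f$ lies in $\mathcal U$, then $v\circ f$ is holomorphic everywhere, so $\sigma(f)=v\circ f$. We can therefore extend the section by zero over $\mathcal M_D$. ∎

*Proof of Theorem 2.5.* The section from Lemma 4.1 cuts out $\mathcal M_D$ transversally. Hence $\mathcal M_D$ is dual to the Euler class of $\operatorname{Sym}^aV$, which is $a^2xy\,g_a$. The class $xy$ is dual to $Gr(2,n)\subset Gr(2,n+1)$. So for all $\phi\in\Lambda$, (4.1) gives

$$\int_{Gr(2,n)}P_D\,\phi=\int_{Gr(2,n+1)}P_X\,a^2xy\,g_a\,\phi=\int_{Gr(2,n)}a^2g_aP_X\,\phi.$$

It follows that $P_D=a^2g_aP_X$ in $H^*(Gr(2,n);\mathbb Q)$. ∎

**(4c) Complete intersections.** By Moser's theorem, we may assume that the equations of $D$ are general. The lines on $D$ are then cut out transversally in $Gr(2,n+c)$ by a section of $\bigoplus_i\operatorname{Sym}^{d_i}V$ [7]. In particular, they are regular. The Euler class computation above gives $P_D=\prod_id_i^2g_{d_i}$.

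Suppose that $r\ge0$, that $D$ has an extension of degree $a$, and that $a$ divides none of the $d_i$. By Theorem 2.5, there is a $P\in\Lambda$ such that

$$R=\prod_ig_{d_i}-g_aP\tag{4.2}$$

is homogeneous of degree $n-r$ and lies in the ideal $(h_{n-1},h_n)$. We evaluate it at the points $(x,y)=(1-\tau,-\tau)$, for $0<\tau<1$. There,

$$g_d=\prod_{k=1}^{d-1}(k-d\tau),$$

which vanishes exactly when $d\tau\in\mathbb Z$. This has two consequences:

- $R\ne0$, since it does not vanish at $\tau=1/a$.
- If $b$ is a prime power dividing $a$, then $R$ vanishes at every $\tau=k/b$. Indeed, $b$ divides some $d_i$ by Lemma 3.1.

**Lemma 4.2.** *The ideal $(h_{n-1},h_n)$ has no nonzero elements of degree $n-r$ if $r\ge2$. If $r\le1$, a nonzero element of that degree vanishes at no more than $1-r$ values $\tau\in(0,\frac12)$.*

*Proof.* The first statement is clear. For the second, such an element $R$ satisfies

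$$(x-y)R=x^n\gamma(x,y)-y^n\gamma(y,x)$$

for some homogeneous polynomial $\gamma$ of degree $1-r$. Substitute $(x,y)=(1,-\varrho)$, where $\varrho=\tau/(1-\tau)$. The result has at most $4-2r$ monomials. By Descartes' rule of signs, it has at most $3-2r$ positive roots. Since $R$ is symmetric, the set of those roots is invariant under $\varrho\mapsto1/\varrho$. So at most $1-r$ of them lie in $(0,1)$. ∎

*Proof of Theorem 2.2.* It remains to derive a contradiction from (4.2). By Lemma 3.1, $a$ is not a prime power. Hence it has an odd prime factor $p$, and $R$ vanishes at $\tau=1/p$. For $r\ge1$, this contradicts Lemma 4.2.

Now let $r=0$. If a prime power $b\ge5$ divides $a$, the two zeros $1/b$ and $2/b$ contradict Lemma 4.2. Otherwise $a$ is $6$ or $12$. For $a=12$, use the zeros $1/3$ and $1/4$.

Finally, let $a=6$, with $n$ even. Write $R=\alpha(x+y)h_{n-1}+\beta h_n$, with $\alpha,\beta\in\mathbb Q$. Since $h_n(1,-1)=1$, vanishing at $\tau=1/2$ forces $\beta=0$. Since $h_{n-1}(2,-1)\ne0$, vanishing at $\tau=1/3$ then forces $\alpha=0$. This contradicts $R\ne0$. ∎

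## 5. The differential equation

This section proves Theorem 2.7, whose assumptions remain in force. In particular, $n\ge5$.

**(5a) Quantum cohomology.** Use an almost complex structure on $X$ which, near $D$, is that of the total space of $\mathcal O_D(a)$. It lifts to the blowup $F$. Since $B$ is the zero set of a section of $\mathcal O_D(a)$, the small multiples of that section give a neighbourhood of $M$ which is biholomorphic to $M\times(\text{disc})$. If $E$ is the exceptional divisor, then $c_1(F)=M=aH-E$.

All even Betti numbers of $X$ and of $B$ are $1$. Hence $\mathcal H=H^{\mathrm{even}}(F;\mathbb Q)$ has dimension $2n$, with basis $H^p,\ MH^p$ for $0\le p<n$. We grade it by complex degree, and write $\deg$ for the grading operator, $\iota=(-1)^{\deg}$, and $(\cdot,\cdot)$ for the intersection pairing. Restriction to $M$ is a surjection

$$\rho:\mathcal H\longrightarrow\mathcal A=\mathbb Q[H]/H^n.$$

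The space $\mathcal A$ carries the nondegenerate form $Q(\rho\alpha,\rho\beta)=(\iota\alpha,M\beta)$.

Consider the small quantum product $*$ of $F$, with weights $q^{H\cdot\beta}t^{M\cdot\beta}$. Both exponents are nonnegative on holomorphic curves. Write $M*=\sum_dt^dU_d$. The operator $U_d$ is self-adjoint of degree $1-d$, and $U_0=M$ by the divisor axiom. Set $U=\sum_dU_d$. We need two specializations.

- At $t=0$, the map $\rho$ is a homomorphism to the quantum cohomology of $M$. The reason is that a stable curve with $M\cdot\beta=0$ which meets $M\times(\text{disc})$ must lie in one slice.
- At $q=0$, only the fibres of $E\to B$ and their covers contribute. So $H*$ is the cup product, and $M*M=tE=t(aH-M)$.

By flatness of the quantum connection [6, Section 10.2], there is a series $S=\sum_kt^kS_k$, with $S_k\in q^H\operatorname{End}(\mathcal H)[[q]]$ and $S_0=q^H(1+O(q))$, such that

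$$(M+t\partial_t)S=S\circ(M*),\qquad q\partial_qS=S\circ(H*).$$

The operator $S_0$ commutes with $M$. It induces on $\mathcal A$ the corresponding fundamental solution $S_M$ for $M$. That solution preserves $Q$, and $J_M(q)=S_M1=1+H\log q+O(H^2)$ is the $J$-function of $M$.

The operators $T_k=S_0^{-1}S_k$ have coefficients in $\mathbb Q[[q]]$, and satisfy

$$T_0=1,\qquad(M+k)T_k=\sum_{d\ge0}T_{k-d}U_d.\tag{5.1}$$

For $\alpha\in\mathcal H$, define an $\mathcal A$-valued series

$$y_\alpha(s)=\sum_{k\ge0}k!\,s^{-k-1}\rho T_k\alpha.$$

We write $y=y_1$, and identify $t=1/s$. Whenever $q$ is not being differentiated, we fix a field embedding $\mathbb Q((q))\to\mathbb C$, and regard the coefficients as complex numbers.

**Lemma 5.1.** *Let $\alpha,\beta$ have degrees $p,p'$. Then $Q(\partial_s^iy_\alpha,\partial_s^jy_\beta)$ is a rational function of $s$. It vanishes if $p+p'+i+j<n-1$. If $p+p'+i+j=n-1$, it equals $\pm(\alpha,(s-U)^{-1}\beta)$.*

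*Proof.* For $\epsilon\in\mathbb C\setminus\mathbb Z$ and $\alpha$ of degree $p$, set

$$\Phi^\epsilon\alpha=\sum_k\Gamma(M+k-p+\epsilon+1)\,s^{-(M+k-p+\epsilon+1)}\,T_k\alpha.$$

Using (5.1), one finds that

$$\partial_s\Phi^\epsilon=-\Phi^{\epsilon+1},\qquad\Phi^\epsilon\,(s-U)=\Phi^{\epsilon-1}(\epsilon-\deg).\tag{5.2}$$

Let $\epsilon+\epsilon'=n-1$, and denote adjoints by $\dagger$. Since $\deg^\dagger=n-\deg$, (5.2) implies that

$$K=\Phi^\epsilon(s-U)(\Phi^{\epsilon'})^\dagger=\Phi^{\epsilon-1}(\epsilon-\deg)(\Phi^{\epsilon'})^\dagger$$

is independent of $s$. In the last expression, the term involving $T_k$ and $T_l$ is $s^{-k-l}$ times a polynomial in $\log s$. Hence $K$ is the same as in the classical situation, where $U=M$ and $T_k=0$ for $k>0$. In particular, $K$ is invertible, and

$$(K^{-1}\Phi^\epsilon\alpha,\Phi^{\epsilon'}\beta)=(\alpha,(s-U)^{-1}\beta).\tag{5.3}$$

To determine $K$, work in the classical situation. Put $m=n-p-p'$ and $\xi=M+p-\epsilon$. For $m\ge0$, the reflection formula for $\Gamma$ gives

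$$\Big(\iota\Phi^\epsilon\alpha,\ \frac{\sin\pi(M-\epsilon)}{\pi}\,\Phi^{\epsilon'}\beta\Big)=s^{-m-1}\int_F\alpha\beta\,\xi(\xi+1)\cdots(\xi+m-1)=s^{-m-1}\int_F\alpha\beta M^m.$$

This is $(\alpha,(s-M)^{-1}\beta)$. For $m<0$, both expressions vanish. Therefore

$$(K^{-1}\cdot,\cdot)=\big(\iota\,\cdot,\ \pi^{-1}\sin\pi(M-\epsilon)\,\cdot\big).$$

Return to the actual $U$, and let $\epsilon\to p+i$ and $\epsilon'\to p'+j$, assuming that these add up to $n-1$. The coefficients of $\Phi^\epsilon\alpha$ and $\Phi^{\epsilon'}\beta$ have no poles there, and $\rho\Phi^{p+i}\alpha=(-\partial_s)^iy_\alpha$. Since $M^2=0$, the sine factor tends to $(-1)^{p+i}M$. So (5.3) becomes

$$Q\big((-\partial_s)^iy_\alpha,(-\partial_s)^jy_\beta\big)=(-1)^{p+i}(\alpha,(s-U)^{-1}\beta).$$

Because the sign alternates, the pairings with $p+p'+i+j=n-2$ have zero derivative. They have no constant term, so they vanish. Descending induction takes care of smaller values.

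For larger values, first apply $\Phi^{\epsilon+1}=\Phi^\epsilon(\epsilon+1-\deg)(s-U)^{-1}$ repeatedly, and then use (5.3). The result is rational in $s$ and polynomial in $\epsilon$, so the limit is rational. ∎

Let us compute $y$ at $q=0$. There, the $T_k$ commute with $H$, and $M*M=t(aH-M)$ yields $k^2\rho T_k1=(aH-k+1)\rho T_{k-1}1$. Hence

$$y/t\equiv(1+t)^{aH}\pmod q.\tag{5.4}$$

As a consequence, the $t$-derivatives of $y/t$ of order $<n$ form a basis at $t=0$. By Lemma 5.1, their Gram matrix is anti-triangular, so its antidiagonal entries are nonzero at $t=0$. This means that $Q(y,\partial_s^{n-1}y)$ vanishes to order exactly $2n$ at $s=\infty$. On the other hand, it is a polynomial divided by $\det(s-U)$, which has degree $2n$. We conclude that

$$Q(y,\partial_s^{n-1}y)=\frac{\text{nonzero constant}}{\det(s-U)}.\tag{5.5}$$

Lemma 5.1 also shows that the components of $y$ are a basis of solutions of an equation of order $n$ with rational coefficients. Indeed, one can use the Gram matrix to express $\partial_s^ny$ in terms of lower derivatives.

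**(5b) Comparison with the fibre.** Set $Y(q,t)=S_M\,y/t=\sum_kk!\,t^k\rho S_k1$. Write it as

$$Y=\kappa\,(1+H\log\tilde q+O(H^2)),$$

where $\kappa$ and $\tilde q/q$ lie in $1+t\,\mathbb Q[[q,t]]$.

**Lemma 5.2.** $Y=\kappa\,J_M(\tilde q)$.

*Proof.* By Lemma 5.1, $y_H$ is orthogonal to $y,\dots,\partial_s^{n-3}y$. The orthogonal complement of those vectors is spanned by $y$ and $\partial_sy$. Since $q\partial_qY=S_M\,y_H/t$, it follows that $Y$, $\partial_tY$ and $q\partial_qY$ are linearly dependent. Hence the two first derivatives of $Y/\kappa$ are linearly dependent.

Use $(\tilde q,t)$ as coordinates. The $H$-coefficient of $Y/\kappa$ is $\log\tilde q$, so the $t$-derivative of $Y/\kappa$ must vanish. Now set $t=0$. ∎

The mirror theorem [10] says that the components of $J_M(q)$, multiplied by a common scalar series, are a basis of solutions of (2.2) evaluated at $w=w(q)$. Put $Z=w(\tilde q)$. Then the components of $y$ span the space

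$$\{\,f\cdot(u\circ Z)\ :\ u\text{ solves (2.2)}\,\},\tag{5.6}$$

for some scalar series $f$. By (5.4),

$$Z|_{t=0}=w(q),\qquad Z/w(q)\equiv(1+t)^a\pmod q.\tag{5.7}$$

The local exponents of (2.2) are as follows [3].

- At $w=0$, all are zero, and the monodromy is a single Jordan block.
- At $w=1/C$, they are $0,1,\dots,n-2$ and $\frac n2-1$.
- At $w=\infty$, they are the numbers $k/d_i\in(0,1)$.

**Lemma 5.3.** *$Z$ and $f^2$ are rational functions of $s$.*

*Proof.* We use the classical invariants of linear differential equations [19, Chapter II]. An equation of order $n$, up to rescaling of the unknown, is equivalent to a projective connection together with $k$-differentials $\Theta_k$, $3\le k\le n$. These are universal differential polynomials in the coefficients, and are natural under coordinate changes. All $\Theta_k$ vanish only for symmetric powers of second order equations.

The exponents of (2.2) at $1/C$ are not in arithmetic progression, so some $\Theta_k$ is nonzero. Let $\Theta_2$ be the rational quadratic differential obtained by comparing our projective connection with that defined by the coordinate $\int\Theta_k^{1/k}$.

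In the coordinate $\log w$, the equation is $(w\partial_w)^n+O(w)$. Hence $\Theta_k^{1/k}\sim w^\nu\,dw/w$ with $\nu>0$, and $\Theta_2$ has a nonzero double pole at $w=0$. Therefore $j=\Theta_2^k/\Theta_k^2$ is a nonconstant rational function.

By Lüroth's theorem, $j$ and the functions $\Theta_i/(dj)^i$, $2\le i\le n$, generate a field $\mathbb C(\varpi)\subset\mathbb C(w)$. All our invariants descend along $\varpi:\mathbb{C}P^1\to\mathbb{C}P^1$, hence so does the equation, up to rescaling. It follows that within one fibre of $\varpi$, the sets of exponents are proportional, up to translation. The ratios are those of the ramification indices.

Suppose that $\varpi$ has degree $m>1$. Since some $d_i$ exceeds $2$, the only point with all exponents equal is $0$. So $\varpi$ is totally ramified there. The fibre through $1/C$ contains no ordinary point, which leaves two possibilities.

- That fibre is $\{1/C\}$. Then $\varpi$ has no further ramification. So $\infty$ has the same exponent differences as an ordinary point, which is false.
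- That fibre is $\{1/C,\infty\}$. By Riemann–Hurwitz, exactly one further simple ramification point remains. Its fibre consists of ordinary points, which must have equal ramification indices, so $m=2$. Then $1/C$ and $\infty$ have the same exponent differences, which is false.

Hence $m=1$, and $w$ is a rational function of the invariants. Their pullbacks under $Z$ are the invariants of the equation satisfied by $y$, which are rational in $s$. So $Z$ is rational.

Finally, let $I$ be the vector of solutions of (2.2) from the mirror theorem. By Lemma 5.1, $Q(I,(w\partial_w)^iI)=0$ for $i<n-1$. Differentiating these relations shows that $g=Q(I,(w\partial_w)^{n-1}I)$ satisfies

$$w\partial_wg=\tfrac2n\,Q(I,(w\partial_w)^nI)=\frac{Cw}{1-Cw}\,g.$$

So $g$ is a constant multiple of $(1-Cw)^{-1}$. Comparison with (5.5) shows that $f^2$ is rational. ∎

**(5c) Counting singular points.** For $s_0\in\mathbb C$, let $\mu(s_0)$ be its multiplicity as a root of $\det(s-U)$. These multiplicities add up to $2n$.

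**Lemma 5.4.** *After analytic continuation to a neighbourhood of $s_0$, the functions in (5.6) which are holomorphic at $s_0$ form a space of dimension at least $n-\mu(s_0)$.*

*Proof.* By (5.2), the $n$ rows of $\rho\Phi^n$ solve the system

$$(\partial_s\Psi)(s-U)+\Psi\,(n+1-\deg)=0$$

of size $2n$. They converge near $s=\infty$, which is a regular singular point. They are linearly independent, since their values on $1\in\mathcal H$ are the components of $(-\partial_s)^ny$.

Consider the left hand side on a small closed disc around $s_0$, as an operator from $C^1$ to $C^0$ holomorphic functions. It is a compact perturbation of $\Psi\mapsto(\partial_s\Psi)(s-U)$, so it has index $2n-\mu(s_0)$. Hence the solutions holomorphic at $s_0$ have codimension at most $\mu(s_0)$. Intersect that subspace with the span of our $n$ rows, and integrate $n$ times. ∎

Suppose that $Z$ has local degree $e$ at $s_0$. We get the following bounds.

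- If $Z(s_0)=0$, the local monodromy has a single Jordan block. So $\mu(s_0)\ge n-1$.
- If $Z(s_0)=1/C$, then $\mu(s_0)\ge1$. Otherwise, all functions in (5.6) would be holomorphic, with nonvanishing Wronskian by (5.5). Their orders of vanishing would be consecutive integers. But no translate of $e\cdot\{0,\dots,n-2,\frac n2-1\}$ has that form.
- If $Z(s_0)=\infty$, any holomorphic function in (5.6) has order of vanishing in the set
$$\operatorname{ord}_{s_0}(f)+e\cdot\{k/d_i\}.\tag{5.8}$$
That set contains at most $e$ integers. So $\mu(s_0)\ge n-e$.

*Proof of Theorem 2.7.* Let $\delta$ be the degree of $Z$. Let $n_0,n_1,n_\infty$ be the numbers of preimages of $0,1/C,\infty$. By (5.7), none of those preimages is $s=\infty$. Riemann–Hurwitz gives $n_0+n_1+n_\infty\ge\delta+2$. Therefore

$$2n\ \ge\ (n-1)n_0+n_1+(n\,n_\infty-\delta)\ \ge\ (n-2)n_0+(n-1)n_\infty+2.$$

Since $n\ge5$, this forces $n_0=n_\infty=1$. In other words,

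$$Z=w(q)\Big(\frac{s-\lambda_0}{s-\lambda_\infty}\Big)^{\delta}.\tag{5.9}$$

Write $\log(Z/w(q))=\sum_kc_kt^k/k$, with $c_k\in\mathbb Q[[q]]$. By (5.9), $c_k=\delta(\lambda_\infty^k-\lambda_0^k)$, and so $\delta^2(4c_1c_3-3c_2^2)=c_1^4$. By (5.7), $c_k\equiv(-1)^{k-1}a$ modulo $q$. Hence $\delta=a$.

It follows that $n_1=a$, and that $\mu(\lambda_\infty)\le2n-(n-1)-a$. By Lemma 5.4, the set (5.8) contains at least $a-1$ integers. Here $e=a$, and $\operatorname{ord}(f)\in\frac12\mathbb Z$ by Lemma 5.3. So at least $a-1$ distinct numbers $k/d_i$ lie in $\frac1a\mathbb Z$, or at least $a-1$ of them lie in $\frac1{2a}+\frac1a\mathbb Z$.

We may assume that $a\ge2$. In the first case, one of these numbers is $\frac1a$. In the second, one of them is $\frac1{2a}$ or $1-\frac1{2a}$. Either way, $a$ divides some $d_i$.

It remains to consider (1.2). At $t=1$ we have $M*M=z^{(1)}+4z^{(2)}$. So quantum multiplication by $q^{-1}H$ is

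$$\mathcal R(U)=\psi(U^2-4z^{(2)})-\eta U.$$

The divisor axiom gives $\partial_qU=\mathcal R(U)+[\mathcal R(U),\deg]$. Taking traces against powers of $U$ shows that each eigenvalue of $U$, in the algebraic closure of $\mathbb Q((q))$, satisfies (1.1).

That equation is the projectivization of a rank two linear system [18, Section 1]. For three distinct solutions $\lambda',\lambda'',\lambda'''$, the ratio $(\lambda'-\lambda'')/(\lambda'-\lambda''')$ is therefore a quotient of two independent solutions of the associated second order equation. Such quotients solve (1.2).

By (5.9), $(CZ)^{1/a}$ is a Möbius function of $s$. It takes values independent of $q$ at three distinct eigenvalues of $U$. If $a\ge2$, take $\lambda_0$ and two preimages of $1/C$. If $a=1$, take the preimages of $0$, $1/C$ and $\infty$. Its value at $s=\infty$, which is $(Cw(q))^{1/a}$, is therefore a constant Möbius transform of the ratio above. Such transforms do not change the Schwarzian derivative, so $w(q)^{1/a}$ solves (1.2). ∎
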